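\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{para}[Theorem]{}
\newtheorem*{defs}{Definitions}

\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbc}{\mathbb C}
\newcommand{\calm}{\mathcal M}
\newcommand{\caly}{\mathcal Y}
\newcommand{\calb}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}

\title{Indispensable 3-cells: counterexamples to\\ Wall's D(2) question with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
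\maketitle

\begin{abstract}
Wall asked whether a CW-complex of cohomological dimension two is homotopy equivalent to a $2$-dimensional one. The counterexamples found recently have infinite fundamental groups. We construct counterexamples whose fundamental group is any prescribed finite non-solvable group. More precisely, a finite group $\pi$ is solvable if and only if Wall's question has a positive answer for all complexes with fundamental group $\pi$ and infinitely generated $\pi_2$. The obstruction is a lower bound for the number of $3$-cells, which cannot be read from the chain complex and is obtained by solving equations in unitary groups. Our complexes are uncountable. Relative to a subcomplex, or to the boundary of a manifold, we obtain countable examples.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper is about the following conditions on a connected CW-space $X$. No finiteness is assumed unless it is mentioned.

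\begin{defs}\
\begin{itemize}
\item[(1)] As in \cite{Hau}, $X$ is \emph{cohomology silent in degree $j$} when $H^j(X;R)$ vanishes for all $\bbz\pi_1(X)$-modules $R$.
\item[(2)] $X$ is a \emph{D2-space} when it is cohomology silent in all degrees $j\geq 3$.
\item[(3)] $X$ is \emph{homotopically $2$-dimensional} when it has the homotopy type of a CW-complex of dimension at most $2$.
\end{itemize}
\end{defs}

Wall proved that a space which is cohomology silent in all degrees $>n$ has the homotopy type of an $n$-dimensional complex, provided that $n\geq 3$ \cite[Theorem~E]{Wall65}. He left open the case $n=2$: is every D2-space homotopically $2$-dimensional? The version of this question in which all complexes are required to be finite is Problem~D3 of \cite{Wall79}.

Hausmann \cite{Hau} studied the same question for an arbitrary range of degrees $k\leq j\leq\ell$ and spaces of finite type. He showed that the cells in a silent range can be removed exactly when a class $w_k(X)\in\tilde K_0(\bbz\pi_1(X))$ vanishes. The first version of \cite{Hau} states this for $k\geq 3$, but the proof needs $k\geq 4$: for $k=3$, replacing the $2$-cells may change the fundamental group. The case $k=3$ contains the finite version of Wall's question.

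That version has recently been answered negatively by OpenAI \cite{OD2}. Smaller examples were then given by Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} and by Ivanov \cite{Iv}, and an infinite aspherical counterexample appears in \cite{OEG}. All these spaces have infinite fundamental groups. Much of the literature on the problem deals with finite groups (see \cite{Jo,Ham}), and for them no counterexample of any cardinality seems to have been known. Our main result is the following.

\begin{thA}
For a finite group $\pi$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\pi$ is solvable.
\item[(b)] Every D2-space $X$ with $\pi_1(X)\approx\pi$ and with $\pi_2(X)$ not finitely generated is homotopically $2$-dimensional.
\item[(c)] Every D2-space with fundamental group $\pi$ becomes homotopically $2$-dimensional after wedging it with countably many $2$-spheres.
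\end{itemize}
If $\pi$ is not solvable and $\kappa$ is an uncountable cardinal, there is a $3$-dimensional D2-complex $X$ with $\pi_1(X)\approx\pi$, having $\kappa$ cells, such that every CW-complex homotopy equivalent to $X$ has at least $\kappa$ cells of dimension $3$.
\end{thA}

For the binary icosahedral group, $X$ may be taken acyclic (Examples~\ref{Ex}).

We do not settle the problem for finite complexes with finite fundamental group, nor for countable ones. In general, the complexes of Theorem~A cannot be replaced by finite ones. Indeed, Hambleton proved that the finite version has a positive answer for the finite subgroups of $SO(3)$ \cite{Ham}. The two versions of Wall's question thus have opposite answers for the group $A_5$.

In Section~\ref{Sobs}, we establish the obstruction. It applies to all countable hyperlinear groups (see~\ref{hyper}), among which are the countable residually finite or amenable groups. We write $|E|$ for the cardinality of a set $E$, and $c_3(Z)$ for the number of $3$-cells of a complex $Z$.

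\begin{thB}
Let $Z$ be a connected CW-complex whose fundamental group is countable and hyperlinear. Then
$$
|\pi_2(Z)|\ \leq\ \max\{\aleph_0,\ |H_2(Z;\bbz)|,\ c_3(Z)\}\, .
$$
\end{thB}

This inequality is deduced from a rigidity property of pairs.

\begin{thC}
Let $(Z,A)$ be a pair of connected CW-complexes such that the cells of $Z$ outside $A$ have dimension at most $2$. Suppose that $\pi_1(A)\to\pi_1(Z)$ is an isomorphism of countable hyperlinear groups and that $H_2(Z,A;\bbz)=0$. Then $A$ is a deformation retract of $Z$.
\end{thC}

When there are finitely many cells outside $A$, Theorem~C follows from Kaplansky's theorem that a surjective endomorphism of $(\bbz\pi)^n$ is bijective. With infinitely many cells, the corresponding assertion about free chain complexes is false (Remark~\ref{Ralg}). In Section~\ref{Srea}, we turn this discrepancy into counterexamples and prove Theorem~A. Section~\ref{Sman} gives a version for manifolds.

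The tools we use have the following origins. Equations are solved by the theorem of Gerstenhaber and Rothaus \cite{GR}, which Pestov observed to apply to hyperlinear groups \cite{Pe}. Rothaus \cite{Ro} used this degree method to show that certain Whitehead torsions cannot be realized with cells of dimension $\leq 2$. To our knowledge, the idea of combining a degree argument with the second-order smallness of commutators also underlies \cite{OEG}, and we claim no priority for it. The projective modules of Section~\ref{Srea} are of the kind constructed by J.~M.~Whitehead \cite{Wh}, Akasaki \cite{Ak} and Linnell \cite{Li}, while the solvable case rests on a theorem of Swan \cite{Sw}. No result of \cite{OD2,OEG,BBMN,Iv} is used in the proofs.

\section{An obstruction to dispensing with 3-cells}\label{Sobs}

\subsection{Preliminaries}

\begin{para}\label{silent} \emph{Complexes and modules.}
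Modules are left modules, and homology has integral coefficients unless others are shown. The universal covering of a connected complex $X$ is written $\tilde X$. Its cellular chains and boundaries are $C_j(\tilde X)$ and $B_j(\tilde X)$. By \cite[Lemma~2.7]{Hau}, which has no finiteness hypothesis, $X$ is cohomology silent in degree $j\geq 1$ if and only if $H_j(\tilde X)=0$ and $B_{j-1}(\tilde X)$ is a direct summand of $C_{j-1}(\tilde X)$.
\end{para}

\begin{para}\label{nonsing} \emph{Nonsingular families.}
Let $G$ be a group and let $F(\caly)$ be the free group on a set $\caly$. The exponent sums of the letters of $\caly$ define a homomorphism $G*F(\caly)\to\bigoplus_\caly\bbz$, trivial on $G$. A family of elements of $G*F(\caly)$ is \emph{nonsingular} if its image is a linearly independent family.

\begin{Theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{TGR}
Let $w_1,\dots,w_m$ be a nonsingular family in $U(n)*F(\caly)$. There is a homomorphism $U(n)*F(\caly)\to U(n)$ which is the identity on $U(n)$ and sends each $w_j$ to $1$.
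\end{Theorem}

This is usually stated with $m$ unknowns. To reduce to that case, select $m$ letters giving a nonzero minor of the matrix of exponent sums, and send the other letters to $1$.
\end{para}

\begin{para}\label{hyper} \emph{Hyperlinear groups.}
Let $\tr$ be the normalized trace on $M_n(\bbc)$ and put $\|x\|_2=\tr(x^*x)^{1/2}$. A countable group $\pi$ is \emph{hyperlinear} if there is a sequence of maps $\theta_k\colon\pi\to U(n_k)$ such that
$$
\|\theta_k(gh)-\theta_k(g)\theta_k(h)\|_2\to 0 \quad (g,h\in\pi),\qquad
\tr\theta_k(g)\to 0\quad (g\neq 1).
$$
Countable residually finite groups and countable amenable groups are hyperlinear (see \cite{Pe}).

Fix a free ultrafilter $\omega$ on the natural numbers. Let $\calm$ be the tracial ultraproduct of the algebras $M_{n_k}(\bbc)\otimes M_{n_k}(\bbc)$. This is the $C^*$-algebra of sequences $(x_k)$ which are bounded in operator norm, modulo those with $\lim_\omega\|x_k\|_2=0$. Its $C^*$-norm is written $\|\cdot\|$, and it carries the trace $\tau=\lim_\omega\tr$. The formula $\theta(g)=(\theta_k(g)\otimes 1)$ defines a homomorphism from $\pi$ to the unitary group $U(\calm)$. Let $T=(T_k)\in\calm$, where $T_k$ exchanges the two factors of $\bbc^{n_k}\otimes\bbc^{n_k}$. It is a self-adjoint unitary.

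When $\pi$ is finite, one may take the regular representation for every $\theta_k$. Then $\calm$ is just the matrix algebra $\operatorname{End}(\bbc\pi\otimes\bbc\pi)$. Only this case is needed for Theorem~A.

\begin{Lemma}\label{Lflip}
The elements $T_g=\theta(g)\,T\,\theta(g)^{-1}$, for $g\in\pi$, are linearly independent in $\calm$.
\end{Lemma}

\begin{proof}
For $u\in U(n_k)$, one has $(u\otimes 1)T_k(u^{-1}\otimes 1)=(u\otimes u^{-1})T_k$. Hence
$$
\tau(T_h^*T_g)=\lim_\omega\big|\tr\big(\theta_k(h)^{-1}\theta_k(g)\big)\big|^2 ,
$$
which is $1$ if $g=h$ and $0$ otherwise. The family is thus orthonormal.
\end{proof}
\end{para}

\subsection{Nonsingular relators}

The following proposition is the heart of the paper.

\begin{Proposition}\label{Pkey}
Let $\pi$ be a countable hyperlinear group. Let $(r_\beta)_{\beta\in J}$ be a nonsingular family in $\pi*F(\caly)$, with normal closure $N$. Then the classes of the elements
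$$
g\,r_\beta\,g^{-1}\qquad (g\in\pi,\ \beta\in J)
$$
are linearly independent over $\bbz$ in $N/[N,N]$.
\end{Proposition}

\begin{proof}
Suppose the contrary. Then there is an equality in $\pi*F(\caly)$ of the form
\begin{equation}\label{erel}
\prod_{s=1}^p\big(g_s\,r_{\beta_s}\,g_s^{-1}\big)^{m_s}=\prod_{l=1}^q\,[v_l,v_l']\, ,
\end{equation}
where $p\geq 1$, the pairs $(g_s,\beta_s)\in\pi\times J$ are distinct, the integers $m_s$ are nonzero, and $v_l,v_l'\in N$. Choose a finite set $J_0\subset J$ containing all the $\beta_s$, and an integer $L$, such that each $v_l$ and each $v_l'$ is a product of at most $L$ conjugates of elements $r_\beta^{\pm1}$ with $\beta\in J_0$. We shall evaluate both sides of \eqref{erel} in $U(\calm)$.

\smallskip\noindent\emph{Step 1: prescribing the values of the relators.}
For $t>0$, put $z_{\beta_1}=\exp(itT)$, and put $z_\beta=1$ for the other $\beta\in J_0$. We claim that there is a homomorphism
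$$
\rho_t\colon\pi*F(\caly)\to U(\calm)
$$
which extends $\theta$ and satisfies $\rho_t(r_\beta)=z_\beta$ for all $\beta\in J_0$.

Write each $r_\beta$ as a word in $\caly^{\pm1}$ and elements of $\pi$. In the expression $r_\beta z_\beta^{-1}$, replace every letter $g\in\pi$ by $\theta_k(g)\otimes1$, and replace $T$ by $T_k$. The exponent sums are not affected. We thus get a finite nonsingular family in $U(n_k^2)*F(\caly)$, indexed by $J_0$. Theorem~\ref{TGR} provides matrices $y_k\in U(n_k^2)$, for $y\in\caly$, at which all these words take the value $1$. Setting $\rho_t(y)=(y_k)$ proves the claim. No continuity of $\rho_t$ in $t$ will be needed.

\smallskip\noindent\emph{Step 2: the right side has order $t^2$.}
Unitaries $u,v$ of a $C^*$-algebra satisfy
$$
\|uv-1\|\leq\|u-1\|+\|v-1\|\, ,\qquad \|vuv^{-1}-1\|=\|u-1\|\, ,
$$
and
$$
\|[u,v]-1\|=\|(u-1)(v-1)-(v-1)(u-1)\|\leq 2\,\|u-1\|\,\|v-1\|\, .
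$$
Since $\|z_\beta-1\|\leq t$, the elements $\rho_t(v_l)$ and $\rho_t(v_l')$ lie within distance $Lt$ of $1$. The image of the right side of \eqref{erel} therefore lies within distance $2qL^2t^2$ of $1$.

\smallskip\noindent\emph{Step 3: the left side has order $t$.}
The conjugators $g_s$ belong to $\pi$, so their images do not depend on the solution chosen in Step~1. The image of the left side is
$$
\prod_{s\,:\,\beta_s=\beta_1}\exp(it\,m_sT_{g_s})
\ =\ 1+it\sum_{s\,:\,\beta_s=\beta_1}m_sT_{g_s}+O(t^2)\, .
$$
Comparing with Step~2, dividing by $t$ and letting $t$ tend to $0$, we find that the sum on the right vanishes. But this sum is nonempty, its elements $g_s$ are distinct and its coefficients are nonzero. This contradicts Lemma~\ref{Lflip}.
\end{proof}

\subsection{Pairs of relative dimension two}

\begin{proof}[Proof of Theorem~C]
Adding to $A$ a suitable forest of $1$-cells, we get a subcomplex which deformation retracts onto $A$ and contains all the vertices of $Z$. So we may assume that $Z$ has no vertex outside $A$.

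Put $\pi=\pi_1(A)$ and $Z'=A\cup Z^1$. Then $\pi_1(Z')=\pi*F(\caly)$, where $\caly$ is in bijection with the $1$-cells outside $A$. The map to $\pi_1(Z)\approx\pi$ is a retraction $\varepsilon\colon\pi*F(\caly)\to\pi$. After replacing each generator $y$ by $y\,\varepsilon(y)^{-1}$, we may assume that $\varepsilon(y)=1$. Thus $N=\ker\varepsilon$ is the normal closure of $\caly$, and $N/[N,N]$ is the free $\bbz\pi$-module on $\caly$. By van Kampen's theorem, $N$ is also the normal closure of the attaching words $r_\beta$ of the $2$-cells outside $A$.

Let $\tilde A\subset\hat Z'\subset\tilde Z$ be the preimages of $A$ and $Z'$. The complex $\tilde A$ is simply connected and $\pi_1(\hat Z')=N$. Hence
$$
C_1(\tilde Z,\tilde A)=H_1(\hat Z',\tilde A)\approx H_1(\hat Z')=N/[N,N]\, .
$$
The chain complex of $(\tilde Z,\tilde A)$ is therefore reduced to the homomorphism
\begin{equation}\label{ebd}
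\partial\colon\bigoplus_\beta\bbz\pi\, e_\beta\longrightarrow N/[N,N]\, ,\qquad
\partial(g\,e_\beta)=[\,g\,r_\beta\,g^{-1}]\, .
\end{equation}
It is onto because $H_1(\tilde Z,\tilde A)=0$.

Applying $\bbz\otimes_{\bbz\pi}-$ to \eqref{ebd} gives the chain complex of $(Z,A)$. Its differential sends $e_\beta$ to the vector of exponent sums of $r_\beta$. The hypothesis $H_2(Z,A)=0$ thus says that the family $(r_\beta)$ is nonsingular. By Proposition~\ref{Pkey}, the map \eqref{ebd} is injective. Consequently $H_*(\tilde Z,\tilde A)=0$, and the inclusion of $A$ in $Z$ is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{Corollary}\label{Crel}
Let $(Z,A)$ be a pair of connected CW-complexes such that $\pi_1(A)\to\pi_1(Z)$ is an isomorphism of countable hyperlinear groups. If $H_2(Z,A)=0$ and $H_2(\tilde Z,\tilde A)\neq0$, then $Z$ has a $3$-cell outside $A$.
\end{Corollary}

\begin{proof}
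Otherwise, neither of the two homology groups changes when $Z$ is replaced by $A\cup Z^2$. This contradicts Theorem~C.
\end{proof}

\subsection{Counting the 3-cells}

To use Theorem~C in the absence of a given subcomplex, one has to find one. This is where cardinalities come in.

\begin{Proposition}\label{Pcore}
Let $Z$ be a connected CW-complex of dimension at most $2$ whose fundamental group is countable and hyperlinear. Let $\lambda$ be an infinite cardinal with $|H_2(Z)|\leq\lambda$. Then $Z$ deformation retracts onto a subcomplex having at most $\lambda$ cells.
\end{Proposition}

\begin{proof}
Fix a base vertex. Every loop, every cellular cycle and every null-homotopy of a loop is carried by a finite subcomplex. There is therefore a connected subcomplex $A_0$, containing the base vertex and having at most $\lambda$ cells, such that $\pi_1(A_0)\to\pi_1(Z)$ and $H_2(A_0)\to H_2(Z)$ are onto.

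Suppose that $A_n$ has been constructed, connected and with at most $\lambda$ cells. Then $|\pi_1(A_n)|\leq\lambda$. Choose a null-homotopy in $Z$ for each element of the kernel of $\pi_1(A_n)\to\pi_1(Z)$. Let $A_{n+1}$ be a connected subcomplex with at most $\lambda$ cells which contains $A_n$ and all these null-homotopies.

The union $A$ of the $A_n$ has at most $\lambda$ cells. Any loop of $A$ lies in some $A_n$, so $\pi_1(A)\to\pi_1(Z)$ is an isomorphism. In the exact sequence
$$
H_2(A)\to H_2(Z)\to H_2(Z,A)\to H_1(A)\to H_1(Z)\, ,
$$
the first arrow is onto and the last one is bijective. Hence $H_2(Z,A)=0$, and Theorem~C applies.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\lambda$ be the right side of the inequality. The exact sequence $C_3(Z)\to H_2(Z^2)\to H_2(Z)$ shows that $|H_2(Z^2)|\leq\lambda$. By Proposition~\ref{Pcore}, $Z^2$ is homotopy equivalent to a complex $A$ with at most $\lambda$ cells. As $\pi_1(A)$ is countable, $\tilde A$ has at most $\lambda$ cells too. Thus $\pi_2(Z^2)\approx H_2(\tilde A)$ has cardinality at most $\lambda$, and so does its quotient $\pi_2(Z)$.
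\end{proof}

\section{Realization of the obstruction}\label{Srea}

\subsection{A projective module without coinvariants}\label{Smod}

Let $\pi$ be a group containing a nontrivial finitely generated perfect subgroup $S$. Choose generators $g_1,\dots,g_d$ of $S$, with $g_1\neq 1$, and put $u_i=g_i-1$.

Let $\Omega$ be the set of finite words in the letters $1,\dots,d$, including the empty word. Let $E$ be the free $\bbz\pi$-module with basis $(e_w)_{w\in\Omega}$, graded by the length of words. Define an endomorphism $\phi$ of $E$ and a module $P$ by
\begin{equation}\label{edefP}
\phi(e_w)=\sum_{i=1}^d u_i\,e_{wi}\, ,\qquad P=E/(1-\phi)E\, .
\end{equation}
The next lemma is a form of the construction in \cite{Wh,Ak,Li}. We include a direct proof.

\begin{Lemma}\label{LP}\
\begin{itemize}
\item[(a)] The homomorphism $1-\phi$ has a left inverse. In particular, $P$ is projective.
\item[(b)] The homomorphism $1-\phi$ induces the identity on $\bbz\otimes_{\bbz\pi}E$. In particular, $\bbz\otimes_{\bbz\pi}P=0$.
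\item[(c)] $P\neq 0$.
\end{itemize}
\end{Lemma}

\begin{proof}
The augmentation ideal of $\bbz S$ is $I=\sum_iu_i\,\bbz S$. Since $I/I^2\approx H_1(S)=0$, one has
$$
I=I^2=\sum_iu_iI=\sum_{i,j}u_iu_j\,\bbz S\, .
$$
We can thus write $u_k=\sum_{i,j}u_iu_j\,a_{ijk}$ with $a_{ijk}\in\bbz S$. Define an endomorphism $\psi$ of $E$ by
$$
\psi(e_{wij})=\sum_k a_{ijk}\,e_{wk}\, ,
$$
and by $\psi(e_w)=0$ when $w$ has length at most $1$. Then
$$
\psi\phi^2(e_w)=\sum_{i,j,k}u_iu_j\,a_{ijk}\,e_{wk}=\phi(e_w)\, ,
$$
so $\psi\phi^2=\phi$. As $\psi$ lowers the length of words, the sum $\sigma=\sum_{n\geq1}\psi^n\phi$ is finite on each element of $E$. It satisfies
$$
\sigma(1-\phi)=\sum_{n\geq 1}\big(\psi^n\phi-\psi^{n-1}\phi\big)=-\phi\, .
$$
Hence $(1-\sigma)(1-\phi)=1$, which proves (a).

Assertion (b) holds because each $u_i$ has augmentation zero.

For (c), suppose that $e_\emptyset=(1-\phi)(x)$ for some $x\in E$. Comparing degrees shows that the component of $x$ in degree $n$ is $\phi^n(e_\emptyset)$, for every $n$. Its coefficient at $e_{11\cdots1}$ is $(g_1-1)^n$. This is nonzero, as one sees by applying a nontrivial complex character of the cyclic group generated by $g_1$. So $x$ has infinitely many nonzero components, which is impossible.
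\end{proof}

\begin{Remark}\label{Ralg}
By the Eilenberg swindle, there is a free module $E'$ of countable rank such that $P\oplus E'$ is free. The projection $P\oplus E'\to E'$, placed in degrees $2$ and $1$, is a complex of free $\bbz\pi$-modules with $H_1=0$. It becomes acyclic over $\bbz$, although its second homology is $P\neq 0$. For $\pi$ countable and hyperlinear, Theorem~C shows that it is not the chain complex of any pair $(\tilde Z,\tilde A)$ with $\pi_1(A)\approx\pi_1(Z)\approx\pi$. Our obstruction is therefore invisible at the level of chains.
\end{Remark}

\subsection{The counterexamples}

We keep the notation of \S~\ref{Smod}. Let $A$ be a connected CW-complex with fundamental group $\pi$, and let $\kappa\geq1$ be a cardinal. Form the complex
$$
X_\kappa(A)=\Big(A\vee\bigvee_{\alpha<\kappa,\ w\in\Omega}S^2_{\alpha,w}\Big)\ \cup\ \bigcup_{\alpha<\kappa,\ w\in\Omega}e^3_{\alpha,w}\, ,
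$$
where the $3$-cell $e^3_{\alpha,w}$ is attached along the element
\begin{equation}\label{eatt}
[S^2_{\alpha,w}]-\sum_{i=1}^d(g_i-1)\,[S^2_{\alpha,wi}]
\end{equation}
of the second homotopy module of the wedge.

\begin{Lemma}\label{LX}
The complex $X=X_\kappa(A)$ has the following properties.
\begin{itemize}
\item[(a)] The inclusion $A\subset X$ induces isomorphisms on fundamental groups and on integral homology.
\item[(b)] $H^j(X,A;R)=0$ for all $j\neq2$ and all $\bbz\pi$-modules $R$.
\item[(c)] $H_j(\tilde X,\tilde A)=0$ for $j\neq 2$, and $H_2(\tilde X,\tilde A)\approx\bigoplus_\kappa P$. Moreover, $\pi_2(X)\approx\pi_2(A)\oplus\bigoplus_\kappa P$.
\end{itemize}
\end{Lemma}

\begin{proof}
The new cells do not change the fundamental group. The chain complex of $(\tilde X,\tilde A)$ is the direct sum of $\kappa$ copies of $1-\phi\colon E\to E$, placed in degrees $3$ and $2$. The assertions on homology and cohomology thus follow from Lemma~\ref{LP}. The last assertion follows from the Hurewicz theorem, since $X$ retracts onto $A$.
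\end{proof}

\begin{Theorem}\label{Tmain}
Let $\pi$ be a countable hyperlinear group containing a nontrivial finitely generated perfect subgroup. Let $A$ be a countable connected $2$-complex with fundamental group $\pi$, and let $\kappa$ be an uncountable cardinal. Then $X=X_\kappa(A)$ is a D2-complex of dimension $3$ with $\kappa$ cells, and the following hold.
\begin{itemize}
\item[(1)] For any cardinal $\mu$ with $0\leq\mu<\kappa$, every CW-complex homotopy equivalent to $X\vee\bigvee_\mu S^2$ has at least $\kappa$ cells of dimension $3$.
\item[(2)] $X\vee\bigvee_\kappa S^2$ is homotopy equivalent to $A\vee\bigvee_\kappa S^2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\dim A\leq2$, Lemma~\ref{LX}(b) implies that $X$ is a D2-complex.

Let $Z$ be a CW-complex homotopy equivalent to $X\vee\bigvee_\mu S^2$. By Lemma~\ref{LX}(a),
$$
|H_2(Z)|\leq\max\{\aleph_0,\mu\}<\kappa\, .
$$
On the other hand, $|\pi_2(Z)|\geq\kappa$ by Lemmas~\ref{LX}(c) and~\ref{LP}(c). Theorem~B then forces $c_3(Z)\geq\kappa$, which is (1).

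For (2), note that $\pi_2(X\vee\bigvee_\kappa S^2)$ is the direct sum of $\pi_2(A)$ and of $\bigoplus_\kappa(P\oplus\bbz\pi)$. The second summand is free of rank $\kappa$, by the Eilenberg swindle. A basis of it extends the inclusion of $A$ to a map $A\vee\bigvee_\kappa S^2\to X\vee\bigvee_\kappa S^2$. This map induces isomorphisms on the fundamental groups and on the homology of the universal coverings, so it is a homotopy equivalence.
\end{proof}

If the subcomplex $A$ has to be kept, a single copy of $P$ is enough, and only countably many cells are added.

\begin{Proposition}\label{Prel}
Let $A$ be a connected CW-complex whose fundamental group is as in Theorem~\ref{Tmain}. Every CW-complex which contains $A$ as a subcomplex and is homotopy equivalent to $X_1(A)$ relative to $A$ has a $3$-cell outside $A$.
\end{Proposition}

\begin{proof}
Such a complex $Z$ satisfies $H_2(Z,A)=0$ and $H_2(\tilde Z,\tilde A)\approx P\neq0$. We conclude by Corollary~\ref{Crel}.
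\end{proof}

\subsection{Solvable groups and the proof of Theorem A}

We use the following theorem of Swan \cite{Sw}: \emph{if $\pi$ is a finite solvable group, every projective $\bbz\pi$-module which is not finitely generated is free.}

\begin{Proposition}\label{Psolv}
Let $X$ be a D2-space whose fundamental group $\pi$ is finite and solvable, and suppose that $\pi_2(X)$ is not finitely generated. Let $Y$ be any finite connected $2$-complex with fundamental group $\pi$. Then $X$ is homotopy equivalent to the wedge of $Y$ with a family of $2$-spheres.
\end{Proposition}

\begin{proof}
There is a map $Y\to X$ inducing an isomorphism on fundamental groups. It becomes $2$-connected after wedging $Y$ with $2$-spheres, and then becomes a homotopy equivalence after attaching cells of dimension $\geq3$. We may thus assume that $X$ is a complex whose $2$-skeleton is the wedge of $Y$ with some $2$-spheres.

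By~\ref{silent}, $H_j(\tilde X)=0$ for $j\geq3$, and the module $Q=C_2(\tilde X)/B_2(\tilde X)$ is projective. The induced boundary map $\partial\colon Q\to C_1(\tilde X)=C_1(\tilde Y)$ has kernel $\pi_2(X)$. As $\bbz\pi$ is Noetherian, $Q$ is not finitely generated. By Swan's theorem, it has an infinite basis $\calb$.

Let $e_1,\dots,e_m\in Q$ be the classes of lifts of the $2$-cells of $Y$. Since $\tilde Y$ is simply connected, the $\partial e_i$ generate the image of $\partial$. The $e_i$ lie in the span of a finite subset $\calb'$ of $\calb$. Pick distinct elements $b_1,\dots,b_m$ of $\calb\setminus\calb'$. Subtracting from $b_i$ a linear combination of $e_1,\dots,e_m$, we get an element $z_i\in\ker\partial$. Put $e_i'=e_i+z_i$. Then $\partial e_i'=\partial e_i$, and $e_i'$ is congruent to $b_i$ modulo the span of $\calb'$. Replacing each $b_i$ by $e_i'$ therefore gives another basis of $Q$. Subtracting linear combinations of the $e_i'$ from its other members, we arrive at a basis
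$$
\{e_1',\dots,e_m'\}\cup\{s_\gamma\}_{\gamma\in\Gamma}\qquad\text{with}\quad s_\gamma\in\ker\partial=\pi_2(X)\, .
$$

Let $Y'=Y\vee\bigvee_\Gamma S^2$. We define a cellular map $f\colon Y'\to X$ as follows. It is the identity on the $1$-skeleton. On the $i$-th $2$-cell of $Y$, it is the inclusion modified by the spherical class $z_i$. On the sphere indexed by $\gamma$, it represents $s_\gamma$. The induced homomorphism $C_2(\tilde Y')\to Q$ sends a basis to a basis and commutes with the boundary maps. Hence $f$ induces isomorphisms on the fundamental groups and on the homology of the universal coverings. It is thus a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Proposition~\ref{Psolv} shows that (a) implies (b). The wedge of a D2-space with a countable infinity of $2$-spheres is a D2-space whose $\pi_2$ is not finitely generated, so (b) implies (c).

Suppose that $\pi$ is not solvable. Its derived series stabilizes at a nontrivial perfect subgroup, which is finite. As $\pi$ is hyperlinear, Theorem~\ref{Tmain}(1) applies. With $\mu=0$, it gives the last assertion of Theorem~A. With $\mu\leq\aleph_0$, it shows that (c) fails.
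\end{proof}

\subsection{Examples}

\begin{Examples}\label{Ex}
(1) Let $A$ be the complex of the presentation
$$
\Delta=\langle\, a,b\mid a^5=b^3=(ab)^2\,\rangle
$$
of the binary icosahedral group. It is acyclic, and we take $S=\Delta$. The complex $X_1(A)$ is obtained from $A$ by adding one sphere $S_w$ and one $3$-cell for each vertex $w$ of the infinite rooted binary tree. The $3$-cell imposes the relation
$$
[S_w]=(a-1)[S_{w1}]+(b-1)[S_{w2}]\, .
$$
With $\aleph_1$ such trees, we get an acyclic D2-complex, with fundamental group of order $120$, which is not homotopically $2$-dimensional. Indeed, its $\pi_2$ is uncountable, whereas an acyclic $2$-complex with finite fundamental group deformation retracts onto a countable subcomplex (Proposition~\ref{Pcore}).

(2) The smallest group for which Theorem~A gives counterexamples is $A_5$. In particular, a D2-space with fundamental group $A_5$ can be dominated by a $2$-complex, by Theorem~\ref{Tmain}(2), without being homotopically $2$-dimensional.

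(3) J.~M.~Cohen proved that a D2-space becomes homotopically $2$-dimensional after wedging it with enough $2$-spheres \cite{Co}. By Theorem~\ref{Tmain}, the least number of spheres needed can be any uncountable cardinal, for each fixed finite non-solvable group.

(4) Theorem~\ref{Tmain} also gives counterexamples for many infinite groups, such as $SL_n(\bbz)$ with $n\geq3$, the groups $A_5\times\bbz^n$, and every nontrivial finitely generated perfect residually finite group.
\end{Examples}

Uncountability was used only to produce, inside an unknown $2$-complex, a subcomplex to which Theorem~C applies and which is too small to carry $\pi_2$. We do not know how to do without it.

\begin{Problem}
Is the countable complex $X_1(A)$ of Examples~\ref{Ex}(1) homotopically $2$-dimensional?
\end{Problem}

\section{Indispensable 3-handles}\label{Sman}

Let $W$ be a smooth manifold with compact boundary $M$. By a \emph{Morse function} on $(W,M)$ we mean a proper Morse function $f\colon W\to[0,\infty)$ having $M=f^{-1}(0)$ as a regular level. Such a function describes $W$ as a collar on $M$ with one handle of index $j$ for each critical point of index $j$.

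\begin{Proposition}\label{Pman}
Let $M$ be a closed connected smooth manifold of dimension $n-1\geq5$. Suppose that $\pi=\pi_1(M)$ is hyperlinear and contains a nontrivial finitely generated perfect subgroup. There is a connected, second countable, smooth $n$-manifold $W$ with boundary $M$ such that
\begin{itemize}
\item[(a)] the inclusion $M\subset W$ induces isomorphisms on fundamental groups and on integral homology;
\item[(b)] $H^j(W,M;R)=0$ for all $j\neq2$ and all $\bbz\pi$-modules $R$;
\item[(c)] if $W'$ is a smooth manifold with boundary $M$ which is homotopy equivalent to $W$ relative to $M$, then every Morse function on $(W',M)$ has a critical point of index $3$.
\end{itemize}
\end{Proposition}

\begin{proof}
We give $M$ a triangulation and build $X_1(M)$ with handles instead of cells. Let $W_0$ be $M\times[0,1]$ with one trivially attached, trivially framed $2$-handle on $M\times\{1\}$. This handle is indexed by the empty word.

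Suppose that the compact cobordism $W_{k-1}$ has been constructed. Add a collar to its upper boundary, and then one trivial $2$-handle for each word of length $k$. Call the result $V$, and its upper boundary $\partial_+V$. Seen from $\partial_+V$, the handles of $V$ have index at least $n-3\geq3$. Hence $\pi_2(\partial_+V)\to\pi_2(V)$ is onto. Since $\dim\partial_+V\geq5$, the classes \eqref{eatt}, for the words $w$ of length $k-1$, are represented by disjoint embedded spheres in $\partial_+V$. The second Stiefel--Whitney class of $V$ vanishes on the spheres given by the trivial $2$-handles, and so on these classes. The normal bundles of the embedded spheres have rank at least $3$, and are therefore trivial. Attaching $3$-handles along these spheres gives $W_k$.

The union $W$ of the $W_k$ is a manifold with boundary $M$, homotopy equivalent to $X_1(M)$ relative to $M$. Properties (a) and (b) come from Lemma~\ref{LX}. A Morse function on $(W',M)$ gives a CW-complex containing $M$, homotopy equivalent to $W'$ relative to $M$, with one $j$-cell outside $M$ for each critical point of index $j$. Thus (c) follows from Proposition~\ref{Prel}.
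\end{proof}

For instance, $M$ may be the boundary of a regular neighborhood in $\mathbb R^n$, $n\geq 6$, of the complex $A$ of Examples~\ref{Ex}(1). This is a homology sphere with fundamental group $\Delta$.

\begin{thebibliography}{99}

\bibitem{Ak} T.~Akasaki, A note on nonfinitely generated projective $\bbz\pi$-modules, \emph{Proc. Amer. Math. Soc.} 86 (1982), 391.

\bibitem{BBMN} L.~Bartholdi, M.~R.~Bridson, R.~Mikhailov and J.~Nicholson, Two-generator presentations with a relation gap, arXiv:2610.23637 (2026).

\bibitem{Co} J.~M.~Cohen, Complexes of cohomological dimension two, \emph{Proc. Sympos. Pure Math.} 32, Part~2, Amer. Math. Soc. (1978), 221--223.

\bibitem{GR} M.~Gerstenhaber and O.~S.~Rothaus, The solution of sets of equations in groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 1531--1533.

\bibitem{Ham} I.~Hambleton, Two remarks on Wall's D2 problem, \emph{Math. Proc. Cambridge Philos. Soc.} 167 (2019), 361--368.

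\bibitem{Hau} J.-C.~Hausmann, The cell-dispensability obstruction for spaces and manifolds, arXiv:2107.00614 (July 2021).

\bibitem{Iv} S.~V.~Ivanov, A six-cell counterexample to Wall's D(2) problem and its covers, arXiv:2612.00660 (2026).

\bibitem{Jo} F.~E.~A.~Johnson, \emph{Stable modules and the D(2)-problem}, London Math. Soc. Lecture Note Ser. 301, Cambridge Univ. Press (2003).

\bibitem{Li} P.~A.~Linnell, Nonfree projective modules for integral group rings, \emph{Bull. London Math. Soc.} 14 (1982), 124--126.

\bibitem{OEG} OpenAI, A finitely generated counterexample to the Eilenberg--Ganea conjecture, preprint (23 September 2026), \texttt{github.com/openai/math}.

\bibitem{OD2} OpenAI, A counterexample to Wall's D(2) problem, preprint (6 October 2026), \texttt{github.com/openai/math}.

\bibitem{Pe} V.~G.~Pestov, Hyperlinear and sofic groups: a brief guide, \emph{Bull. Symbolic Logic} 14 (2008), 449--480.

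\bibitem{Ro} O.~S.~Rothaus, On the non-triviality of some group extensions given by generators and relations, \emph{Ann. of Math.} 106 (1977), 599--612.

\bibitem{Sw} R.~G.~Swan, The Grothendieck ring of a finite group, \emph{Topology} 2 (1963), 85--110.

\bibitem{Wall65} C.~T.~C.~Wall, Finiteness conditions for CW-complexes, \emph{Ann. of Math.} 81 (1965), 56--69.

\bibitem{Wall79} C.~T.~C.~Wall, List of problems, in \emph{Homological group theory (Durham, 1977)}, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press (1979), 369--394.

\bibitem{Wh} J.~M.~Whitehead, Projective modules and their trace ideals, \emph{Comm. Algebra} 8 (1980), 1873--1901.

\end{thebibliography}

\end{document}
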